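\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\vol}{vol}

\title[A character formula without resolutions]{Korman's character formula for compact elements (a proof without resolutions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korman expressed the character of an admissible representation of a reductive $p$-adic group, at a regular compact element, as an alternating sum over the fixed cells in a truncated building. Beyond rank one his theorem has an extra hypothesis, which Meyer and Solleveld removed by proving that the Schneider--Stuhler complex is acyclic on convex subcomplexes. We prove the formula in every rank without using that complex. A filtration by a convex height function shows that only fixed points contribute to the trace. Their contribution is then computed from the fact that a star-shaped complex has Euler characteristic one.
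\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the fixed point formula for the value of a character of a reductive $p$-adic group at a compact element.

\subsection{}
Schneider and Stuhler \cite{SS} computed the character at a regular elliptic element $\gamma$ as an alternating sum over the fixed point set $X^\gamma$ in the Bruhat--Tits building $X$. If $\gamma$ is compact but not elliptic, their sum has infinitely many terms. Korman \cite{K} proposed to keep only the terms in $X^r$, the smallest convex subcomplex containing the ball of radius $r$ about a point $o\in X^\gamma$. The resulting statement is the following (Theorem~\ref{main} says how large $r$ must be).

\begin{thm*}
Let $G$ be a connected reductive $p$-adic group, $(\pi,V)$ a finitely generated admissible representation, and $e\geq e_0(V)$. Let $\gamma\in G$ be a regular semisimple element fixing $o\in X$. For all large $r$,
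\[
\Theta_\pi(\gamma)=\sum_{q=0}^{\dim X}\ \sum_{F(\gamma)\in (X^\gamma\cap X^r)_q}(-1)^q\tr\bigl(\gamma;V^{U_F^{(e)}}\bigr).
\]
\end{thm*}

The inner sum runs over the $\gamma$-stable facets $F\subset X^r$ for which $F(\gamma)=F\cap X^\gamma$ has dimension $q$. The $U_F^{(e)}$ are the Schneider--Stuhler subgroups.

Korman \cite[\S 9.5]{K} proved this assuming the existence of certain `nice decompositions', which he constructed in semisimple rank one. The unconditional statement is due to Meyer and Solleveld \cite{MS1,MS2}. Our contribution is a simpler proof of the unconditional statement.

\subsection{}
For $S\subset X$ let $V(S)$ be the sum, inside $V$, of the spaces $V^{U_x^{(e)}}$ with $x\in S$. Write $L_r(\gamma)$ for the alternating sum above. We prove the three equalities
\[
L_r(\gamma)=\tr\bigl(\gamma;V(X^\gamma\cap X^r)\bigr)=\tr\bigl(\gamma;V(X^r)\bigr)=\Theta_\pi(\gamma).
\]
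The first is a count of Euler characteristics (Proposition~\ref{euler}). The second holds because $V(X^r)/V(X^\gamma\cap X^r)$ has a filtration whose graded pieces are direct sums, with $\gamma$ moving every summand (Proposition~\ref{local}). The third follows by averaging over a neighborhood of $\gamma$ that does not depend on $r$.

The two propositions take about a page together, and they replace all of the homological part of the earlier proofs.

\section{Notation}

\noindent
$k$ a finite extension of $\mathbb Q_p$.\\
$G$ the group of $k$-points of a connected reductive $k$-group.\\
$G^1$ the intersection of the kernels of $|\lambda|$, for $\lambda$ a rational character of $G$.\\
$X$ the semisimple building of $G$, with metric $d$; its facets are open cells.\\
$[x,y]$ the geodesic from $x$ to $y$.\\
$S^g$ the set of points of $S\subset X$ fixed by $g\in G$.\\
$P_x$, $P_F^\dagger$ the stabilizers of a point $x$ and of a facet $F$.\\
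$\chi$ the Euler characteristic of a finite cell complex.\\
$(\pi,V)$ a finitely generated admissible complex representation of $G$.

\section{Preliminaries}

\subsection{The building}
We use the following standard facts; see \cite[\S 2]{T}, \cite[I.1]{SS} and, for (B3), \cite[II.1, II.2, II.6]{BH}.

\begin{description}
\item[(B1)] $X$ is a polysimplicial complex, and a bounded set meets finitely many facets. Any two points lie in an apartment, and $X=P_xA$ for any apartment $A$ containing $x$.
\item[(B2)] $G$ acts by polysimplicial isometries, with finitely many orbits of facets. The groups $P_x$ and $P_F^\dagger$ are open, and $P_F^\dagger\cap G^1$ is compact.
\item[(B3)] $X$ is a CAT(0) space. Geodesics are unique and vary continuously with their endpoints, so fixed point sets are convex and star-shaped sets are contractible. Along a nonconstant geodesic, $x\mapsto d(x,gx)$ is convex for $g\in G$, and $x\mapsto d(o,x)^2$ is strictly convex for $o\in X$.
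\end{description}

If $gF\neq F$, then $F(g):=F\cap X^g$ is empty. If $gF=F$, then $g$ acts affinely on $\overline F$ and fixes its barycenter, so $F(g)$ is a relatively open convex polytope with closure $\overline F\cap X^g$. Hence, for a finite subcomplex $\Sigma$, the nonempty sets $F(g)$ with $F\subset\Sigma$ make $\Sigma^g$ a finite cell complex. We call them the \emph{cells} of $\Sigma^g$.

\subsection{The character}
By Harish-Chandra \cite{HC}, there is a locally constant function $\Theta_\pi$ on the open set $G^{reg}$ of regular semisimple elements such that $\tr\pi(f)=\int f(g)\Theta_\pi(g)\,dg$ for all $f\in C_c^\infty(G^{reg})$.

Let $\gamma\in G^{reg}$, and let $T\ni\gamma$ be the group of $k$-points of its connected centralizer, a maximal torus. We need two classical facts about conjugation.

\begin{description}
\item[(C1)] The map $G\times T\to G$, $(g,t)\mapsto gtg^{-1}$, sends neighborhoods of $(1,\gamma)$ to neighborhoods of $\gamma$.
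\item[(C2)] The map $T\backslash G\to G$, $Tg\mapsto g^{-1}\gamma g$, is proper.
\end{description}

The first map is a submersion at $(1,\gamma)$ because $\mathrm{Ad}(\gamma)-1$ is invertible on $\mathrm{Lie}(G)/\mathrm{Lie}(T)$. For the second, the geometric conjugacy class of $\gamma$ is Zariski closed \cite[9.2]{B}, and the $G$-orbits on its $k$-points are open, hence closed. So the orbit map identifies $C_G(\gamma)\backslash G$ with a closed subset of $G$, and $T$ has finite index in $C_G(\gamma)$.

\subsection{Some subgroups}\label{groups}
Fix an integer $e\geq0$. For $x$ in a facet $F$, write $U_x=U_x^{(e)}=U_F^{(e)}$ for the compact open subgroup of \cite[I.2]{SS}. These groups have the following properties.

\begin{description}
\item[(U1)] $U_x\subset P_x$ and $gU_xg^{-1}=U_{gx}$. As $e$ grows, the $U_x^{(e)}$ form a decreasing basis of neighborhoods of $1$.
\item[(U2)] $U_x\subset U_y$ if $x$ lies in the closure of the facet of $y$. In particular, for a given $x$, this holds for all $y$ close enough to $x$.
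\item[(U3)] $U_z\subset U_xU_y$ for all $x,y\in X$ and $z\in[x,y]$.
\end{description}

The first two are in \cite[I.2]{SS}. The third is \cite[I.3.1]{SS} when $x$ is a special vertex. We recall the argument, which works for arbitrary points (compare \cite[Lemma 3.1]{BS}). Let $A$ be an apartment, view its reduced roots $\alpha$ as linear functions on $A$, and let $N_\alpha$ be the root subgroups. By \cite[I.2.7]{SS}, for $z\in A$ and any choice of positive roots,
\[
U_z=\prod_{\alpha>0}(U_z\cap N_\alpha)\cdot Z^{(e)}\cdot\prod_{\alpha<0}(U_z\cap N_\alpha).
\]
Here the group $Z^{(e)}$ does not depend on $z\in A$. The group $U_z\cap N_\alpha$ is a nondecreasing function of $\alpha(z)$, and exhausts $N_\alpha$ as $\alpha(z)\to\infty$. Now choose $A$ containing $x$ and $y$, and choose the positive roots so that $\alpha(x)\geq\alpha(y)$ for $\alpha>0$. For $z\in[x,y]$ the first two factors lie in $U_x$ and the third lies in $U_y$, which is (U3).

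\subsection{Spaces of invariants}
Put
\[
V_x:=V^{U_x},\qquad V(S):=\sum_{x\in S}V_x\quad (S\subset X).
\]
Then $\pi(g)V_x=V_{gx}$, and $V(S)$ is finite dimensional when $S$ is bounded. Our only assumption on $e$ is
\begin{equation}\label{level}
V=V(X).
\end{equation}
Since $V(X)$ is $G$-stable, this holds once $U_x^{(e)}$ fixes a finite set of generators of $V$, for some $x$. In \cite{K} the bound $e_0(V)$ is chosen so that the augmented Schneider--Stuhler complex is exact for $e\geq e_0(V)$. Condition \eqref{level} is the surjectivity of the augmentation, so it holds for all such $e$.

Let $p_x$ be the average of $\pi$ over $U_x$, a projection of $V$ onto $V_x$. Multiplication carries the Haar probability measure of $U_x\times U_y$ to the normalized restriction of Haar measure to $U_xU_y$. Therefore
\begin{equation}\label{average}
p_xp_y\text{ is the average of $\pi$ over the set }U_xU_y.
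\end{equation}

\begin{lem}\label{push}
If $z\in[x,y]$ is close enough to $x$, then $p_xV_y\subset V_z$.
\end{lem}
\begin{proof}
By (U2) and (U3) we have $U_x\subset U_z\subset U_xU_y$. So $U_xU_y=U_zU_y$, and $p_xp_y=p_zp_y$ by \eqref{average}.
\end{proof}

\section{Overview of earlier proofs}

Nothing in this section is used later.

Korman applies the Hopf trace formula to the chain complex of $X$ with coefficients in the spaces $V_x$. To truncate it he needs the chain complex of $X^r$ to be acyclic. Meyer and Solleveld prove that the chain complex of any convex subcomplex $\Sigma$ resolves $V(\Sigma)$ \cite[Theorem 2.4]{MS1}. They analyze combinatorial hulls of facets, show for finite $\Sigma$ that $\sum_{F\subset\Sigma}(-1)^{\dim F}p_F$ is a projection onto $V(\Sigma)$, and argue by induction, cutting $\Sigma$ into smaller convex pieces. The character formula is then obtained in \cite[Proposition 4.1]{MS1} and \cite[\S 7]{MS2}.

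Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV} also prove the projection formula combinatorially. The trace formula they deduce is a sum over all facets, and they point out that it is less precise than the fixed point formula. Bestvina and Savin \cite{BS} prove exactness on the whole building by contracting along geodesics. Their argument ends with an appeal to the Bernstein decomposition, which needs an action of $G$, and a truncated complex has none.

We borrow the following ideas.
\begin{itemize}
\item The operator $u$ in Proposition~\ref{euler} is the Meyer--Solleveld projection, formed on the cells of a fixed point set. Contracting towards $x$ after averaging over $U_x$ is an idea from \cite{SS} and \cite{BS}. We need only its effect on Euler characteristics.
\item Lemma~\ref{push}, and its application at a point farthest from $o$, come from Korman's rank one argument \cite[\S 7.2]{K}.
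\item Section~\ref{compact} is a condensed form of \cite[\S 9]{K}.
\end{itemize}
The step that makes acyclicity unnecessary is Proposition~\ref{local}, which passes to the fixed point set before any alternating sum is formed. We have not found it in the literature.

\section{Truncated buildings}

Fix $o\in X$. For $r\geq0$, the \emph{truncated building} $X^r$ is the smallest convex subcomplex containing the closed ball $B(o,r)$. The $X^r$ are $P_o$-stable, increase with $r$, and exhaust $X$.

\begin{lem}\label{finite}
The complex $X^r$ is finite.
\end{lem}
\begin{proof}
By (B1) and (U1) there is an $n$ such that $E:=\{x\mid U_x^{(n)}\subset P_o\}$ contains $B(o,r)$. By (U1)--(U3), $E$ is a $P_o$-stable convex subcomplex, so $X^r\subset E$. Let $A$ be an apartment through $o$. No root subgroup $N_\alpha$ lies in $P_o$, so by \S\ref{groups} every root is bounded above on $E\cap A$. Thus $E\cap A$ is bounded, and so is $E=P_o(E\cap A)$.
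\end{proof}

\section{Traces on convex subcomplexes}

In this section $\Sigma$ is a finite convex subcomplex containing $o$, and $g\in P_o$ satisfies $g\Sigma=\Sigma$. For a cell $c$ of $\Sigma^g$ we write $V_c$ and $p_c$ for $V_x$ and $p_x$, where $x$ is any point of $c$.

\subsection{The contribution of the fixed points}

\begin{prop}\label{euler}
With $c$ running over the cells of $\Sigma^g$,
\[
\tr\bigl(g;V(\Sigma^g)\bigr)=\sum_c(-1)^{\dim c}\tr(g;V_c).
\]
\end{prop}
\begin{proof}
Put $Y=\Sigma^g$, a convex set, and $u=\sum_c(-1)^{\dim c}p_c$. Each $p_c$ projects $V(Y)$ onto the $g$-stable subspace $V_c$, so the right side is the trace of $\pi(g)u$ on $V(Y)$. It suffices to show that $u$ is the identity on $V(Y)$, that is, that $up_x=p_x$ for all $x\in Y$.

Fix $x\in Y$. List the distinct sets $U_yU_x$, $y\in Y$, in order of nondecreasing volume as $E_0,\dots,E_n$. They are compact and open, so $E_i\subset E_j$ implies $i\leq j$. In particular $E_0=U_x$. Let
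\[
Y_j:=\bigl\{y\in Y\mid U_yU_x\in\{E_0,\dots,E_j\}\bigr\},
\]
a union of cells which contains $x$. Let $y\in Y_j$, and let $z$ lie in the closure of the cell of $y$, or on $[y,x]$. Then $z\in Y$, and $U_zU_x\subset U_yU_x$ by (U2) or (U3), so $z\in Y_j$. Thus $Y_j$ is a subcomplex, star-shaped about $x$, and $\chi(Y_j)=1$.

Let $a_j$ be the average of $\pi$ over $E_j$. Grouping the cells according to the set $U_yU_x$ and using \eqref{average}, we get
\[
up_x=\chi(Y_0)\,a_0+\sum_{j=1}^n\bigl(\chi(Y_j)-\chi(Y_{j-1})\bigr)a_j=a_0=p_x.\qedhere
\]
\end{proof}

\subsection{The contribution of the other points}

\begin{prop}\label{local}
$\tr\bigl(g;V(\Sigma)\bigr)=\tr\bigl(g;V(\Sigma^g)\bigr)$.
\end{prop}
\begin{proof}
Order $\mathbb R^2$ lexicographically, and define the \emph{height} of $x\in\Sigma$ by
\[
h(x):=\bigl(d(x,gx),\,d(o,x)^2\bigr).
\]
Then $h(gx)=h(x)$. If $z$ lies strictly between $x$ and $y$, then
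\begin{equation}\label{strict}
h(z)<\max\{h(x),h(y)\}.
\end{equation}
Indeed, the first coordinate is convex. So either it is smaller at $z$ than at one of the endpoints, or it takes the same value at all three points. In the latter case the strict convexity of the second coordinate gives \eqref{strict}.

Each closed facet of $\Sigma$ has a lowest point, by compactness (minimize the first coordinate, then the second). This point is unique by \eqref{strict}. So the lowest points form a finite $g$-stable set $S$. Let $t_1<\dots<t_n$ be the heights of the points of $S\setminus\Sigma^g$. They exceed the height of every fixed point. Put
\[
S_i:=\{x\in S\mid h(x)=t_i\},\qquad W_i:=V(\Sigma^g\cup S_1\cup\dots\cup S_i).
\]
The element $g$ permutes each $S_i$ without fixed points, and preserves each $W_i$. If $z\in\Sigma$ and $m$ is the lowest point in the closure of its facet, then $h(m)\leq h(z)$, and $V_z\subset V_m$ by (U2). Hence
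\[
V(\Sigma^g)=W_0\subset W_1\subset\dots\subset W_n=V(\Sigma),
\]
and $V_z\subset W_{i-1}$ whenever $h(z)<t_i$.

Let $x\in S_i$, and let $y\neq x$ be a point of $\Sigma$ with $h(y)\leq t_i$. Choose $z$ strictly between them and close to $x$. Then $z\in\Sigma$, and $h(z)<t_i$ by \eqref{strict}. Lemma~\ref{push} gives
\[
p_xV_y\subset V_z\subset W_{i-1}.
\]
So $p_x$ preserves $W_{i-1}$ and $W_i$. On $W_i/W_{i-1}$ it is the identity on the image of $V_x$, and it kills the image of $V_y$ for every other $y\in S_i$. Therefore $W_i/W_{i-1}$ is the \emph{direct} sum of the images of the $V_x$, $x\in S_i$. Since $g$ carries the summand indexed by $x$ to the one indexed by $gx\neq x$, its trace on $W_i/W_{i-1}$ is zero.
\end{proof}

\begin{ex}
Let $G=PGL_2(k)$, let $\Sigma$ be an edge $[x,y]$ with midpoint $o$, and let $g$ exchange $x$ and $y$. Then $S=\{o,x,y\}$ and $W_0=V_o$. The quotient $W_1/W_0$ is $V_x/V_o\oplus V_y/V_o$, and $g$ exchanges the two summands.
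\end{ex}

\section{A character formula for functions}

For $g\in P_o$ put
\[
L_r(g):=\sum_{q=0}^{\dim X}\ \sum_{F(g)\in(X^g\cap X^r)_q}(-1)^q\tr\bigl(g;V^{U_F^{(e)}}\bigr),
\]
where $(X^g\cap X^r)_q$ is the set of $q$-dimensional cells of $X^g\cap X^r$.

\begin{thm}\label{functions}
The function $L_r$ is the character of the finite dimensional smooth representation $V(X^r)$ of $P_o$. If $f\in C_c^\infty(P_o)$ and $\pi(f)V\subset V(X^r)$, then
\[
\tr\pi(f)=\int_{P_o}f(g)L_r(g)\,dg.
\]
\end{thm}
\begin{proof}
For the first assertion apply Propositions~\ref{euler} and~\ref{local} to $\Sigma=X^r$. The second follows, since the trace of $\pi(f)$ can be computed on any finite dimensional subspace containing its image.
\end{proof}

\section{A character formula for compact elements}\label{compact}

Let $\gamma\in G^{reg}$ be \emph{compact}, meaning that $X^\gamma\neq\emptyset$, and take $o\in X^\gamma$. Let $T$ be as in (C1) and (C2).

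\subsection{A neighborhood of $\gamma$ that does not depend on $r$}

\begin{lem}\label{open}
The group $T_0:=T\cap\bigcap_{x\in X^\gamma}U_x$ is open in $T$.
\end{lem}
\begin{proof}
Fix a facet $F$. All conjugates of $\gamma$ lie in $\gamma G^1$. So $gF$ is $\gamma$-stable exactly when $g^{-1}\gamma g$ lies in $P_F^\dagger\cap\gamma G^1$, which is compact by (B2). By (C2) these $g$ form a compact subset of $T\backslash G$, so they lie in finitely many of the open double cosets $TgP_F^\dagger$. As $G$ has finitely many orbits of facets, $T$ has finitely many orbits of $\gamma$-stable facets. Since $T$ is abelian, $T\cap U_{tx}=T\cap U_x$ for $t\in T$. Thus $T_0$ is the intersection of finitely many open subgroups of $T$.
\end{proof}

\begin{lem}\label{uniform}
There is a neighborhood of $\gamma$ in $P_o$ on which all the functions $L_r$ are constant.
\end{lem}
\begin{proof}
Let $t\in T_0$. If $x\in X^\gamma$ and $y$ is close to $x$, then $t\in U_x\subset U_y\subset P_y$. So $\gamma t$ and $\gamma$ agree on a neighborhood of $X^\gamma$ in $X$. It follows that $X^\gamma$ is a nonempty open and closed subset of the convex set $X^{\gamma t}$, whence $X^{\gamma t}=X^\gamma$. Also $t$ acts trivially on $V_x$ for all $x\in X^\gamma$. Hence $L_r(\gamma t)=L_r(\gamma)$, term by term, for every $r$.

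By Theorem~\ref{functions}, $L_r$ is a class function on $P_o$. It is therefore constant on $\{g\gamma tg^{-1}\mid g\in P_o,\ t\in T_0\}$. This set is a neighborhood of $\gamma$ by Lemma~\ref{open} and (C1).
\end{proof}

\subsection{Main result}

By Lemma~\ref{uniform} there is a compact open subgroup $K\subset P_o$ such that $\gamma K\subset G^{reg}$, and $\Theta_\pi$ and all the $L_r$ are constant on $\gamma K$. Fix any such $K$.

\begin{thm}\label{main}
Let $G$ be connected reductive and $(\pi,V)$ finitely generated admissible. Let $e$ satisfy \eqref{level}, as every $e\geq e_0(V)$ does. Let $\gamma$ be regular semisimple and compact, with $o\in X^\gamma$. Then $V^K\subset V(X^r)$ for all large $r$, and whenever this inclusion holds,
\[
\Theta_\pi(\gamma)=\sum_{q=0}^{\dim X}\ \sum_{F(\gamma)\in (X^\gamma\cap X^r)_q}(-1)^q\tr\bigl(\gamma;V^{U_F^{(e)}}\bigr).
\]
\end{thm}
\begin{proof}
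By \eqref{level}, $V$ is the increasing union of the $V(X^r)$. So the finite dimensional space $V^K$ lies in $V(X^r)$ for all large $r$. Suppose that it does, and let $f=1_{\gamma K}/\vol(K)$. Then $\pi(f)V=\pi(\gamma)V^K\subset V(X^r)$, and Theorem~\ref{functions} gives
\[
\Theta_\pi(\gamma)=\tr\pi(f)=\int_{P_o}f(g)L_r(g)\,dg=L_r(\gamma).\qedhere
\]
\end{proof}

\begin{rem}
In \cite{K} the radius must satisfy two conditions: a basis of $\pi(f)V$ lifts to $0$-chains supported on $X^r$, and $X^r$ contains a fundamental domain for $T$ on $X^\gamma$. The first already implies $V^K\subset V(X^r)$, so Theorem~\ref{main} covers every radius allowed there.
\end{rem}

If $\gamma$ is elliptic, then $X^\gamma$ is compact and lies in $X^r$ for large $r$. We recover the formula of \cite[III.4]{SS} in every rank.

\begin{cor}[Schneider--Stuhler]
If $\gamma\in G^{reg}$ is elliptic and $e$ satisfies \eqref{level}, then
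\[
\Theta_\pi(\gamma)=\sum_{q=0}^{\dim X}\ \sum_{F(\gamma)\in (X^\gamma)_q}(-1)^q\tr\bigl(\gamma;V^{U_F^{(e)}}\bigr).
\]
\end{cor}

\section{Concluding remarks}

The shape of $X^r$ played no role. The same proof gives the formula with $X^r$ replaced by any finite convex $P_o$-stable subcomplex $\Sigma$ such that $o\in\Sigma$ and $V^K\subset V(\Sigma)$.

The acyclicity theorem of \cite{MS1} says more than Theorem~\ref{functions}, since it determines each homology group, and we have not reproved it. The character formula needs only an equality of traces, and Propositions~\ref{euler} and~\ref{local} give that equality directly.

\end{document}
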